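\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cl}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of stability for inverse problems\\ for transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of G\"olgeleyen and Yamamoto for an inverse source problem for a transport equation. One application of the divergence theorem to a sideways energy yields Lipschitz stability from outflow data alone, with an explicit constant and no a priori bound. The same estimate applies to their two inverse coefficient problems.
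\end{abstract}

\section{Introduction and main results}

Let $Q=\Om\times(0,T)$, where $\Om$ is a smoothly bounded domain of finite diameter in $\R^n$ with outer unit normal $\nu$. All functions are real-valued. Given $H\in\{C^1(\cl\Om)\}^n$ and $V\in L^\infty(\Om)$, we study
\begin{equation}\label{eq}
Py:=\p_ty+H(x)\cdot\nabla y+V(x)y=f(x)R(x,t)\quad\text{in }Q,
\qquad y(\cdot,0)=0 .
\end{equation}
The outflow and inflow boundaries, and the corresponding norms of the data, are
\[
\p\Om_\pm=\{x\in\p\Om;\ \pm H\cdot\nu>0\},\qquad
\|w\|_\pm^2=\int_0^T\!\!\int_{\p\Om_\pm}|H\cdot\nu|\,w^2\,dS\,dt .
\]

\noindent{\bf Inverse source problem.}
Knowing $H$, $V$ and $R$, recover $f$ from the values of $y$ on $\p\Om_+\times(0,T)$.

\medskip
\noindent{\bf Inverse coefficient problem.}
Recover $V$, or the potential $d$ of a flow $H=\nabla d$, from the initial and boundary values of one solution of $Pu=0$.

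\medskip
G\"olgeleyen and Yamamoto \cite{GY} proved stability for these problems by Carleman estimates, following the method of Bukhgeim and Klibanov \cite{BK}. Earlier results for transport equations are due to Klibanov and Pamyatnykh \cite{KP}, Gaitan and Ouzzane \cite{GO}, and Machida and Yamamoto \cite{MY}. For later developments, see \cite{CFGY,CFY,LL}.

The proof in \cite{GY} for the source problem combines a Carleman estimate, a cut-off in time, an energy estimate and, when the inflow is unknown, an optimization in the large parameter. Huang, Imanuvilov and Yamamoto \cite{HIY} showed how to remove cut-offs from such arguments. The shortest proof for transport equations that we know is the cut-off-free one of Floridia and Takase \cite{FT}, who treat zero inflow and allow time-dependent coefficients. They obtain a Carleman estimate by conjugating and squaring the operator. It leaves an error term at $t=T$, which they bound by an energy estimate and then absorb. That step needs the inflow data.

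Our proof produces no such error term. We integrate $|\p_ty|^2$ in time only up to a surface $t=\tau(x)$ through which characteristics can enter the region below but cannot leave it. The term on this surface has a favourable sign. We therefore need no cut-off and no optimization, the operator is neither conjugated nor squared, and the forward energy estimate plays no part in bounding $f$.

The ingredients are classical. Differentiating in $t$ and absorbing the source by an exponential weight come from \cite{BK}, and the function $\psi$ below is that of \cite{GY}. Sideways energies, that is, integrals in time regarded as functions of position, are a standard tool for one-dimensional inverse problems for wave equations; see Symes \cite{Sy} and Rakesh and Sacks \cite{RS}. Time-independent weights are familiar for the stationary operator $H\cdot\nabla$ (e.g., \cite{NN}). Our contribution is to combine these ideas on the region $0<t<\tau(x)$.

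\medskip
As in \cite{GY}, we suppose that there is a function $\psi$, here only of class $C^1(\cl\Om)$, such that
\begin{equation}\label{geo}
\mu:=\min_{\cl\Om}H\cdot\nabla\psi>0,\qquad
T\ge T_0:=\frac{\max_{\cl\Om}\psi-\min_{\cl\Om}\psi}{\mu}.
\end{equation}
We write $K=\|\dv H-2V\|_{L^\infty(\Om)}$. The main result is the following.

\begin{theorem}
Assume \eqref{geo}. Let $f\in L^2(\Om)$, and let $y$ solve \eqref{eq} with $y,\p_ty\in H^1(Q)$. Suppose that, for some $r,N>0$,
\begin{equation}\label{R}
R(\cdot,0)\in L^\infty(\Om),\qquad |R(\cdot,0)|\ge r,\qquad
\|\p_tR\|_{L^2(0,T;L^\infty(\Om))}\le N .
\end{equation}
Then
\begin{equation}\label{main}
\|f\|_{L^2(\Om)}^2\le\frac{2}{r^2}\,e^{(K+2N^2/r^2)T_0}\,\|\p_ty\|_+^2 .
\end{equation}
Moreover, the following hold with $C>0$ depending only on $K,T,r,N$ and $\|R(\cdot,0)\|_{L^\infty(\Om)}$.
\begin{itemize}
\item[(i)] $\|f\|_{L^2(\Om)}\le C(\|\p_ty\|_+^\theta+\|\p_ty\|_+)$ for every $\theta\in(0,1)$.
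\item[(ii)] $\|f\|_{L^2(\Om)}\le C(\|\p_ty\|_+^2+\|\p_ty\|_-^2)^{1/2}$.
\item[(iii)] If $y=0$ on $\p\Om_-\times(0,T)$, then
$C^{-1}\|\p_ty\|_+\le\|f\|_{L^2(\Om)}\le C\|\p_ty\|_+$.
\end{itemize}
\end{theorem}

Statements (i)--(iii) are Theorem 1 of \cite{GY}. That theorem also requires $\psi\in C^2(\cl\Om)$, $T>T_0$, $\p_tR\in H^1(Q)$ and, for (i), an a priori bound on $\|\p_ty\|_{L^2(Q)}$. Its hypothesis that $R(\cdot,0)$ does not vanish on $\cl\Om$ appears in \eqref{R} in the quantitative form used in its proof.

Estimate \eqref{main}, which we have not found in the literature, replaces the conditional H\"older stability of \cite{GY} by unconditional Lipschitz stability with the same data. In general $T_0$ cannot be lowered: for $\Om=(0,1)$, $H=R=1$, $V=0$ and $\psi=x$, we have $T_0=1$ and $\p_ty(1,t)=f(1-t)$ for $t<1$.

We turn to the coefficient problems, beginning with $V$.

\begin{theorem}
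Assume \eqref{geo}, and let $a\in L^\infty(\Om)$ satisfy $|a|\ge r>0$. For $j=1,2$, let $u_j,\p_tu_j\in H^1(Q)$ and
\[
\p_tu_j+H\cdot\nabla u_j+V_ju_j=0\ \text{ in }Q,\qquad u_j(\cdot,0)=a,\qquad
u_j=h\ \text{ on }\p\Om_-\times(0,T).
\]
If $\|V_j\|_{L^\infty(\Om)}\le M$ and $\|\p_tu_2\|_{L^2(0,T;L^\infty(\Om))}\le M$, then
\[
C^{-1}\|\p_t(u_1-u_2)\|_+\le\|V_1-V_2\|_{L^2(\Om)}\le C\|\p_t(u_1-u_2)\|_+ ,
\]
where $C$ depends only on $T,H,a,M$.
\end{theorem}

For potential flows, fix $\delta_0,M>0$ and boundary values $g_1,g_2$, and let
\[
\mathcal D=\{d\in C^2(\cl\Om);\ |\nabla d|\ge\delta_0,\ \|d\|_{C^2(\cl\Om)}\le M,\
d|_{\p\Om}=g_1,\ \p_\nu d|_{\p\Om}=g_2\}.
\]
If $H=\nabla d$ with $d\in\mathcal D$, then $H\cdot\nu=g_2$. Hence $\p\Om_\pm$ and $\|\cdot\|_\pm$ do not depend on $d$.

\begin{theorem}
Let $T\ge\delta_0^{-2}\sup_{d\in\mathcal D}(\max d-\min d)$, and let $a\in W^{1,\infty}(\Om)$ satisfy $|a|\ge r>0$. For $j=1,2$, let $d_j\in\mathcal D$, $\rho_j,\p_t\rho_j\in H^1(Q)$ and
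\[
\p_t\rho_j+\dv(\rho_j\nabla d_j)=0\ \text{ in }Q,\qquad\rho_j(\cdot,0)=a,\qquad
\rho_j=h\ \text{ on }\p\Om_-\times(0,T).
\]
If $\|\p_t\rho_2\|_{L^2(0,T;W^{1,\infty}(\Om))}\le N$, then
\[
C^{-1}\|\p_t(\rho_1-\rho_2)\|_+\le\|d_1-d_2\|_{H^2(\Om)}\le C\|\p_t(\rho_1-\rho_2)\|_+ ,
\]
where $C$ depends only on $\Om,T,a,\delta_0,M,N$.
\end{theorem}

These are Theorems 2 and 3 of \cite{GY}, with two corrections to the statements in its arXiv version. First, the data are measured there in the unweighted norm of $L^2(\p\Om_+\times(0,T))$. This norm dominates $\|\cdot\|_+$ up to a constant, so our right-hand inequalities hold for it as well, but the left-hand ones do not. Second, the constant in Theorem 3 is said there to depend on a bound for $\rho_j$ in $L^2(0,T;H^1(\Om))$, whereas the proof uses $N$. Appendix B shows that both corrections are necessary.

Section 2 contains two estimates for $P$, from which Section 3 derives Theorems 1 and 2. Theorem 3 is proved in Section 4. It alone needs an elliptic inequality, which is established in Appendix A.

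\section{Key sideways estimate and energy estimate}

Since $\p_t(w^2)+\dv(w^2H)=2wPw+(\dv H-2V)w^2$, we have
\begin{equation}\label{pt}
\bigl|\p_t(w^2)+\dv(w^2H)\bigr|\le(s+K)w^2+\frac1s|Pw|^2\qquad\text{for all }s>0 .
\end{equation}
By \eqref{geo}, the function $\tau=(\psi-\min\psi)/\mu$ satisfies
\begin{equation}\label{tau}
0\le\tau\le T_0\le T,\qquad H\cdot\nabla\tau\ge1 .
\end{equation}
By the trace theorem, every term in the next two lemmas is continuous in $w\in H^1(Q)$. In the proofs we may therefore take $w\in C^1(\cl Q)$.

\begin{lemma}
Assume \eqref{geo}. Let $s>0$, and let $\omega\in C^1(\cl\Om)$ be positive with $H\cdot\nabla\omega\ge(s+K)\omega$. Then, for all $w\in H^1(Q)$,
\[
\int_\Om\omega\,w(x,0)^2\,dx\le\frac1s\int_Q\omega\,|Pw|^2\,dx\,dt
+(\max\omega)\,\|w\|_+^2 .
\]
\end{lemma}

\begin{proof}
Let $E(x)=\int_0^{\tau(x)}w(x,t)^2\,dt$. By \eqref{tau} and then \eqref{pt},
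\begin{align*}
\dv(EH)&=(H\cdot\nabla\tau)\,w(x,\tau(x))^2+\int_0^{\tau(x)}\dv(w^2H)\,dt\\
&\ge w(x,0)^2+\int_0^{\tau(x)}\bigl\{\p_t(w^2)+\dv(w^2H)\bigr\}\,dt\\
&\ge w(x,0)^2-(s+K)E-\frac1s\int_0^T|Pw|^2\,dt .
\end{align*}
The hypothesis on $\omega$ now gives
\[
\dv(\omega EH)\ge\omega\,w(x,0)^2-\frac{\omega}{s}\int_0^T|Pw|^2\,dt .
\]
Integrate over $\Om$. The left side becomes $\int_{\p\Om}\omega E\,(H\cdot\nu)\,dS\le(\max\omega)\|w\|_+^2$.
\end{proof}

The second lemma is the usual energy estimate. We use it only to bound the data by the unknown.

\begin{lemma}
For all $w\in H^1(Q)$,
\[
\|w\|_+^2\le e^{(K+1)T}\bigl(\|w(\cdot,0)\|_{L^2(\Om)}^2+\|Pw\|_{L^2(Q)}^2+\|w\|_-^2\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{pt} with $s=1$, the function $z=e^{-(K+1)t}w^2$ satisfies $\p_tz+\dv(zH)\le|Pw|^2$. Integrate over $Q$ and discard the nonnegative term at $t=T$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

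\begin{proof}[Proof of Theorem 1]
We have $y\in H^1(0,T;H^1(\Om))$, and each term of the equation in \eqref{eq} lies in $H^1(0,T;L^2(\Om))$. We may thus differentiate it in $t$ and evaluate it at $t=0$. For $w=\p_ty$ this gives
\begin{equation}\label{w}
Pw=f\,\p_tR,\qquad w(\cdot,0)=fR(\cdot,0).
\end{equation}
Apply Lemma 1 with $s=2N^2/r^2$ and $\omega=e^{(s+K)\tau}$, which is admissible by \eqref{tau}. Since $\omega$ does not depend on $t$, \eqref{R} and \eqref{w} yield
\[
r^2\int_\Om\omega f^2\,dx\le\frac{r^2}{2}\int_\Om\omega f^2\,dx+e^{(s+K)T_0}\|w\|_+^2 .
\]
As $\omega\ge1$, this proves \eqref{main}, and with it (i), (ii) and the right-hand inequality in (iii).

In case (iii) we also have $\|w\|_-=0$. Lemma 2 and \eqref{w} then give
\[
\|w\|_+^2\le e^{(K+1)T}\bigl(\|R(\cdot,0)\|_{L^\infty(\Om)}^2+N^2\bigr)\|f\|_{L^2(\Om)}^2 ,
\]
which is the left-hand inequality.
\end{proof}

\begin{proof}[Proof of Theorem 2]
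We use the standard reduction, as in \cite{GY}. The difference $y=u_1-u_2$ vanishes on $\p\Om_-\times(0,T)$ and solves \eqref{eq} with $V=V_1$, $f=V_1-V_2$ and $R=-u_2$. Theorem 1 (iii) applies with $R(\cdot,0)=-a$, $N=M$ and $K\le\|\dv H\|_{L^\infty(\Om)}+2M$.
\end{proof}

\section{Proof of Theorem 3}

Here the source contains both $\nabla f$ and $\Delta f$, where $f=d_1-d_2$. Following \cite{GY}, we build from $d_1$ a weight that also suits the Laplacian.

\begin{lemma}
For each $k>0$ there is a constant $C_k$, depending only on $k,n,\delta_0,M$, with the following property. For every $d\in\mathcal D$ there is $\omega\in C^1(\cl\Om)$ such that $1\le\omega\le C_k$, $\nabla d\cdot\nabla\omega\ge k\omega$ and
\[
k\int_\Om\omega|\nabla f|^2\,dx\le\int_\Om\omega|\Delta f|^2\,dx
\qquad\text{for all }f\in H^2_0(\Om).
\]
\end{lemma}

This is a form of the classical elliptic Carleman estimate \cite{Ho}. Appendix A gives a proof that is uniform over $\mathcal D$.

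\begin{proof}[Proof of Theorem 3]
{\bf First Step.} Take $H=\nabla d_1$, $V=\Delta d_1$ and $\psi=d_1$. Then \eqref{geo} holds with $\mu\ge\delta_0^2$, and $K\le nM$. The function $f=d_1-d_2$ belongs to $H_0^2(\Om)$, and $P(\rho_1-\rho_2)=-\dv(\rho_2\nabla f)$. As in \eqref{w}, the function $w=\p_t(\rho_1-\rho_2)$ satisfies
\begin{equation}\label{w3}
Pw=-(\p_t\rho_2)\Delta f-\nabla\p_t\rho_2\cdot\nabla f,\qquad
w(\cdot,0)=-a\Delta f-\nabla a\cdot\nabla f .
\end{equation}
Since $\|w\|_-=0$, Lemma 2 gives $\|w\|_+\le C\|f\|_{H^2(\Om)}$.

\smallskip\noindent
{\bf Second Step.} For $s\ge1$, take $\omega$ from Lemma 3 with $d=d_1$ and $k=s+nM$. Put $I=\int_\Om\omega|\Delta f|^2dx$, so that $\int_\Om\omega|\nabla f|^2dx\le I/s$. By \eqref{w3},
\[
\int_\Om\omega\,w(x,0)^2\,dx\ge\Bigl(\frac{r^2}{2}-\frac{C_0}{s}\Bigr)I,\qquad
\int_Q\omega|Pw|^2\,dx\,dt\le C_0I ,
\]
where $C_0$ depends only on $n$, $a$ and $N$. Lemma 1 therefore gives
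\[
\Bigl(\frac{r^2}{2}-\frac{2C_0}{s}\Bigr)I\le C_k\|w\|_+^2 .
\]
Choose $s=1+8C_0/r^2$. Since $\omega\ge1$ and $f\in H_0^2(\Om)$, we obtain
$\|f\|_{H^2(\Om)}^2\le C\|\Delta f\|_{L^2(\Om)}^2\le CI\le 4CC_kr^{-2}\|w\|_+^2$.
\end{proof}

\section*{Appendix A. Proof of Lemma 3}

We use the splitting of Fursikov and Imanuvilov \cite{FI}. For $\la\ge1$, put
\[
\phi=\la e^{\la(d+M)},\qquad\omega=e^{2\phi},\qquad
m=\la^2\phi|\nabla d|^2,\qquad\xi=\nabla d/|\nabla d| .
\]
Below, $C$ and the constant in $O(\cdot)$ depend only on $n,\delta_0,M$. From $\phi\ge\la$ and $\nabla\phi=\la\phi\nabla d$ we obtain
\begin{equation}\tag{A.1}\label{A1}
\begin{gathered}
\nabla^2\phi=m\bigl(\xi\otimes\xi+O(\la^{-1})\bigr),\qquad
\la^3\delta_0^2\le m\le\la^{-1}|\nabla\phi|^2,\\
|\nabla m|\le C\la m\le C\la^{-1}m|\nabla\phi| .
\end{gathered}
\end{equation}
By density we may take $f\in C_0^\infty(\Om)$. Let $g=e^\phi f$ and
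\[
A=\Delta g+|\nabla\phi|^2g,\qquad B=-2\nabla\phi\cdot\nabla g-2mg,\qquad
J=\int_\Om m\bigl(|\nabla g|^2+|\nabla\phi|^2g^2\bigr)dx .
\]
Integration by parts, which needs only $\phi\in C^2$ and $m\in C^1$, gives
\begin{align*}
\int_\Om AB\,dx={}&\int_\Om\bigl\{2\nabla^2\phi(\nabla g,\nabla g)
+(2m-\Delta\phi)|\nabla g|^2+2g\nabla m\cdot\nabla g\bigr\}dx\\
&+\int_\Om\bigl\{2\nabla^2\phi(\nabla\phi,\nabla\phi)
+(\Delta\phi-2m)|\nabla\phi|^2\bigr\}g^2\,dx .
\end{align*}
By \eqref{A1}, and because $\nabla\phi$ is parallel to $\xi$, the right side is at least $(1-C/\la)J$. On the other hand, $A+B=e^\phi\Delta f+(\Delta\phi-2m)g$ and $4AB\le(A+B)^2$. Hence
\[
\int_\Om AB\,dx\le\frac12\int_\Om\omega|\Delta f|^2dx+C\int_\Om m^2g^2dx
\le\frac12\int_\Om\omega|\Delta f|^2dx+\frac C\la J .
\]
Thus $J\le\int_\Om\omega|\Delta f|^2dx$ for large $\la$. Finally, $e^\phi\nabla f=\nabla g-g\nabla\phi$ implies
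\[
\tfrac12\la^3\delta_0^2\int_\Om\omega|\nabla f|^2dx\le J ,
\]
while $\nabla d\cdot\nabla\omega\ge2\la^2\delta_0^2\,\omega$ and $1\le\omega\le\exp(2\la e^{2\la M})$. The lemma follows on fixing $\la$ large in terms of $k,n,\delta_0,M$. \qed

\section*{Appendix B. On the statements of Theorems 2 and 3}

These examples justify the corrections made in Section 1 and are not used in the proofs. In both, $a=h=1$ and $T$ is fixed and large.

\medskip\noindent
{\bf Example 1: the left-hand inequalities need the weight $H\cdot\nu$.}
Let $\Om$ be the unit disc and $H=e_1=(1,0)$. Take a nonzero $q\in C_0^\infty(\Om)$ with $0\le q\le1$, supported in $\{x_2>\sqrt{1-\ep^2}\}$. On $\p\Om_+$ we have $dS=dx_2/\sqrt{1-x_2^2}$, so
\begin{equation}\tag{B.1}\label{B1}
\int_0^T\!\!\int_{\p\Om_+}|q(x-te_1)|^2\,dS\,dt\ge\ep^{-1}\|q\|_{L^2(\Om)}^2 ,
\end{equation}
and the same holds for $\Delta q$.

In Theorem 2, take $V_1=q$ and $V_2=0$. Then $u_2=1$ and
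\[
u_1=\exp\Bigl(-\int_0^tq(x-\sigma e_1)\,d\sigma\Bigr)\ge e^{-2},\qquad
\p_tu_1=-q(x-te_1)\,u_1 .
\]
By \eqref{B1}, the unweighted norm of the data is at least $e^{-2}\ep^{-1/2}\|V_1-V_2\|_{L^2(\Om)}$, and $\ep$ is arbitrarily small.

In Theorem 3, take $d_2=x_1$, $\rho_2=1$ and $d_1=x_1+\eta q$. Let $\rho_1$ be the solution in $\R^2$ with initial value $1$. It equals $1$ on $\p\Om_-\times(0,T)$, because backward characteristics from there do not meet $\Om$. By smooth dependence on $\eta$, we have $\eta^{-1}\p_t\rho_1\to-(\Delta q)(x-te_1)$ uniformly on $\cl Q$ as $\eta\to0$. The ratio of the unweighted norm of the data to $\|d_1-d_2\|_{H^2(\Om)}$ therefore has a limit of at least
$\ep^{-1/2}\|\Delta q\|_{L^2(\Om)}/\|q\|_{H^2(\Om)}\ge C^{-1}\ep^{-1/2}$.

\medskip\noindent
{\bf Example 2: a bound for $\rho_j$ in $L^2(0,T;H^1(\Om))$ cannot replace $N$.}
Let $\Om=(0,3)$. Fix nonzero $\chi\in C_0^\infty(1,2)$ and $c\in C_0^\infty(2,3)$ with $\int c\,dx=0$. For small $\ep>0$, put
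\[
\eta=\int_2^3\frac{dx}{1+\ep c}-1=\int_2^3\frac{\ep^2c^2}{1+\ep c}\,dx>0,\qquad
b(x)=\eta^2\frac{d}{dx}\Bigl(\chi(x)\sin\frac{\pi x}{\eta}\Bigr),
\]
\[
v_1=1+b+\ep c,\qquad v_2=1+b(\cdot+\eta),\qquad d_j(x)=\int_0^xv_j .
\]
The $d_j$ are bounded in $C^2$, satisfy $d_j'\ge1/2$ and equal $x$ near $\p\Om$, so they lie in a fixed set $\mathcal D$. The solutions are $\rho_j=v_j(X_j)/v_j(x)$, where $\p_tX_j=-v_j(X_j)$ and $X_j(x,0)=x$. They are smooth and, since $\p_xX_j=\rho_j$, bounded in $C^1(\cl Q)$ uniformly in $\ep$.

At the outflow point we have $X_1(3,1+\eta)=2$ and $X_2(3,1+\eta)=2-\eta$. As $v_1(x)=v_2(x-\eta)$ for $x\le2$, it follows that $\rho_1(3,t)=\rho_2(3,t)$ for $t\ge1+\eta$. Before that time, their difference is $\ep c(X_1(3,t))$. Thus $\p_t(\rho_1-\rho_2)(3,\cdot)=O(\ep)$. However,
\[
d_1''-d_2''=-2\pi^2\chi(x)\sin(\pi x/\eta)+O(\ep),
\]
and the $L^2(\Om)$ norm of this function tends to $\sqrt2\,\pi^2\|\chi\|_{L^2}>0$ as $\ep\to0$.

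\end{document}
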